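# Global well-posedness of the periodic Kawahara equation in $H^s$ for $s>-2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the real Kawahara equation on the circle is globally well-posed in $H^s$ for every $s>-2$. The previously known ranges were $s\ge-3/2$ locally and $s\ge-1$ globally. The result is sharp up to the endpoint.

## 1. Results

Consider, for real $u$ and $\beta\in\mathbb R$,
$$\partial_tu-\partial_x^5u+\beta\partial_x^3u+\partial_x(u^2)=0,\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z.\tag{1}$$
Smooth data give unique global smooth solutions, depending continuously on the data in $C^\infty$. This follows from the classical energy method and conservation of the $L^2$ norm and the Hamiltonian.

**Previous results.** Hirayama [5] proved local well-posedness for $s\ge-1$. Kato [7] proved local well-posedness for $s\ge-3/2$, also for complex data, and global well-posedness for $s\ge-1$. He also showed that the solution map is not $C^3$ for $s<-3/2$. To my knowledge these are still the best results on $\mathbb T$, and they are the ones quoted in [1]. On $\mathbb R$, Kato proved local well-posedness for $s\ge-2$ and ill-posedness for $s<-2$ [8], and global well-posedness for $s\ge-38/21$ [9].

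**Theorem 1.** *Let $-2<s<-1$ and $T>0$. The solution map of (1), defined on smooth real data, extends uniquely to a continuous map*
$$H^s(\mathbb T;\mathbb R)\to C([-T,T];H^s(\mathbb T;\mathbb R)).$$
*The extension is bounded on bounded sets.*

This is global well-posedness in the sense used for KdV in [6]. Together with [7], it covers all $s>-2$. By continuity, the extension agrees with Kato's real local solutions when $s\ge-3/2$, so those solutions are global.

**Theorem 2.**

*(a) If $-2<s<-3/2$, this map is not uniformly continuous on bounded sets of mean-zero data.*

*(b) If $s<-2$, there are smooth real solutions $u^n$ and times $t_n\to0$ with $\|u^n(0)\|_{H^s}\to0$ and $|\widehat{u^n}(t_n,1)|\to\infty$.*

Part (b) uses the known high-to-low frequency transfer [8, 14] and is included to show sharpness. The endpoint $s=-2$ is not settled here.

**Method.** We use a quadratic normal form, in the tradition of [16, 2]. The main new ingredients are cancellations in the resulting cubic and quartic terms (Lemma 3), and spaces in which the nonresonant remainder gains almost one derivative. The data-dependent phase follows [17, 13]; see [10] for the modified Kawahara equation. Measuring the equation in a weak $L^2$ norm is inspired by [11, 12]. The global bound is an I-method argument with a correction term [4]. Our Strichartz estimate comes from decoupling, as in [3, 15].

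## 2. The normal form

### Notation

If $u$ solves (1), so does $c+u(t,x-2ct)$. This transformation is jointly continuous in $c\in\mathbb R$ and $u\in C_tH^s$, so we assume that $u$ has mean zero.

Fix $0<\varepsilon\le1/4$. Let $N$ be large, and put
$$\lambda=N^2,\qquad \rho=N^{-3-\varepsilon}.$$
Implicit constants are independent of $N$. We write $A\lessapprox B$ if $A\le C_\delta N^\delta B$ for every $\delta>0$.

Replace $u$ by $\lambda^{-4}u(\lambda^{-5}t,\lambda^{-1}x)$. On $\mathbb R/2\pi\lambda\mathbb Z$ the equation becomes
$$\mathcal Du=-\partial_x(u^2),\qquad \mathcal D=\partial_t-ip(D),\qquad p(k)=k^5+\beta'k^3,$$
where $\beta'=\beta\lambda^{-2}\in[-1,1]$. Hats denote spatial Fourier transforms and tildes denote space-time transforms. The measure $dk$ is $(2\pi\lambda)^{-1}$ times counting measure on $\lambda^{-1}\mathbb Z$. Functions of $k$ also denote Fourier multipliers.

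Fix smooth even functions $h_0,\phi_0$, nondecreasing in $|x|$, with $(h_0,\phi_0)=(1,0)$ for $|x|\le1$ and $(h_0,\phi_0)=(|x|,1)$ for $|x|\ge2$. Set
$$h(k)=h_0(k/N),\quad \phi(k)=\phi_0(k/N),\quad [k]=Nh(k)\sim N+|k|,\quad y=[D]^{-2}u.$$
In terms of the original datum $u_0$, scaling gives
$$\|h^\varepsilon y(0)\|_2\lesssim N^{-3-3\varepsilon}\|u_0\|_{H^{\varepsilon-2}(\mathbb T)}.\tag{2}$$

We identify multilinear operators with their symmetrized symbols. For input frequencies $k_1,\dots,k_n$, write
$$k=-k_0=\sum_{i=1}^nk_i,\quad k_{ij}=k_i+k_j,\quad L=[k],\quad H_i=[k_i],\quad H=\max_{0\le i\le n}H_i,\quad \Omega=\sum_{i=0}^np(k_i).$$
Let $q(j,l)=5(j^2+jl+l^2)+3\beta'$ and, when $n=3$, let $Q=\frac52\sum_{i=0}^3k_i^2+3\beta'$. Then
$$\Omega=-kk_1k_2\,q(k_1,k_2)\quad(n=2),\qquad \Omega=-k_{12}k_{13}k_{23}\,Q\quad(n=3).\tag{3}$$

We use the following observation twice. Let $M$ be smooth, symmetric and odd on $\{k_1+\dots+k_4=0\}$. Then $M(j,-j,l,-l)=0$. Take $k_{12},k_{13},k_{23}$ as coordinates, relabelled so that they are $z_1,z_2,z_3$ with $|z_1|\le|z_2|\le|z_3|$. Each $k_i$ has the form $(\pm z_1\pm z_2\pm z_3)/2$, and $|z_3|\sim\max|k_i|$. Since $M$ vanishes on the coordinate planes,
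$$|M|\le|z_1|\sup_{0\le t\le1}|\nabla M(tz_1,z_2,z_3)|,\qquad |M|\le|z_1z_2|\sup_{0\le t,t'\le1}|\nabla^2M(tz_1,t'z_2,z_3)|.\tag{4}$$
We use the first bound when $|z_2|>|z_3|/4$, and the second otherwise. In the second case all four $|k_i|$ are comparable to $|z_3|$ on the whole rectangle.

### The change of variables

Let $B^\circ$ have the symbol
$$b(j,l)=\frac{\phi(j)\phi(l)}{jl\,q(j,l)},\qquad |\partial_j^\alpha\partial_l^{\alpha'}b|\lesssim[j]^{-1-\alpha}[l]^{-1-\alpha'}([j]+[l])^{-2}.\tag{5}$$
Substitute $u=v+B^\circ(v,v)$. By (3),
$$\mathcal DB^\circ(v,v)=2B^\circ(v,\mathcal Dv)-\partial_x((\phi v)^2).$$
Define the following multilinear expressions in $v$:
$$\begin{aligned}
A_2^\circ&=-\partial_x\big(v^2-(\phi v)^2\big),& A_3^\circ&=-2\partial_x\big(vB^\circ(v,v)\big),\\
K_3^\circ&=-2B^\circ(v,A_2^\circ),& K_4^\circ&=-\partial_x\big(B^\circ(v,v)^2\big)-2B^\circ(v,A_3^\circ).
\end{aligned}$$
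Put $w=[D]^{-2}v$. Dropping the superscript $\circ$ means multiplying a symbol by $L^{-2}\prod_{i\ge1}H_i^2$. The equation becomes
$$y=w+B(w,w),\qquad \mathcal Dw=A_2+A_3+G,\qquad G=K_3+K_4-2B(w,G).\tag{6}$$

By (5),
$$|B|\lesssim L^{-2}H_1H_2H^{-2}.\tag{7}$$
Hence $\|hB(f,f')\|_2\lesssim N^{-3/2}\|f\|_2\|f'\|_2$, and $B$ maps $H^r\times H^r$ to $H^{r+1}$ for $r\ge0$. By contraction, for $\|y\|_2<1$ the first equation in (6) has a unique solution $w=\Psi(y)$ with $\|w\|_2\le2$. The map $\Psi$ preserves real functions, is smooth in each $H^r$ with $r\ge0$, and satisfies
$$\|h(\Psi(y)-y)\|_2\le\|y\|_2^2.\tag{8}$$

**Lemma 3.** *With $\Delta=L+|\Omega|/H^4\lesssim H$, we have*
$$|A_2|\lesssim N^2L,\qquad |A_3|\lesssim\Delta,\qquad |K_3|\lesssim N^2/L,\qquad |K_4|\lesssim\Delta/L^2.$$

*Proof.* Order the inputs so that $|k_1|\ge|k_2|\ge\cdots$, and write $b_{ij}=b(k_i,k_j)$. On the support of $A_2$ we have $|k_2|\le2N$ and $H\sim L$. This gives the first bound.

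**The term $A_3$.** We have $A_3^\circ=-\frac23ikc$, where $c=b_{12}+b_{13}+b_{23}$. We claim that
$$|c|\,H_1^2H_2^2H_3^2\lesssim L(L+H_3).\tag{9}$$
If $H\sim L$, this follows from (5). If $H\gg L$, then $|k_1|\sim|k_2|\sim H$. Using $q(k_1,k_2)=Q-5kk_3$ and its permutations, we obtain
$$c=\frac{1-\phi(k_3)+k\phi(k_3)/k_3}{Qk_1k_2}+O\Big(\frac L{H^4H_3}\Big)=O\Big(\frac L{H^4H_3}\Big).$$
This proves (9), so $|A_3|\lesssim L+H_3$. If $H_3\gg L$, then (3) gives $|\Omega|\sim H_3H^4$. Thus $|A_3|\lesssim\Delta$.

**The term $K_3$.** Put $g(j)=(k-j)b(j,k-j)$ and $g_i=g(k_i)$. Then $|g(j)|\lesssim[j]^{-1}(L+[j])^{-2}$. For $|j|\gg L$ we have $g(j)=1/(5j^3)+O(Lj^{-4})$, and therefore
$$|g(j)+g(l)|\lesssim(L+|j+l|)\,j^{-4}\qquad\text{if }|j|\gg L+|j+l|.\tag{10}$$
The symbol $K_3^\circ$ is a constant times the symmetrization of $g_1(1-\phi(k_2)\phi(k_3))$. If $H\sim L$, estimate each term separately. If $H\gg L$, the symbol is a constant times $(1-\phi(k_3))(g_1+g_2)$, and (10) applies. Both cases give $|K_3|\lesssim N^2/L$.

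**The term $K_4$.** Its first summand is $O(1/L)$ by (5). The second summand of $K_4^\circ$ is a constant times
$$\Gamma=\sum_{i=1}^4g_ic_i,$$
where $c_i$ is $c$ evaluated at the other three inputs. With $\Pi=\prod_{i=1}^4H_i^2$, we must show $|\Gamma|\Pi\lesssim\Delta$. By (9),
$$|g_ic_i|\,\Pi\lesssim H_i+\min_{1\le j\le4,\ j\ne i}H_j.\tag{11}$$
We may therefore assume $\Delta\ll H$. Replacing $k_4$ by $k_4-k$ changes $\Omega$ by $O(LH^4)$, so (3) gives
$$|k_{12}k_{13}k_{23}|\lesssim\Delta H^2.\tag{12}$$

*Case 1: $|k_3|>|k_1|/10$.* One factor in (12) is $\ll H$. So is the sum of the complementary pair, and hence $|k_4|\sim H$. Where all inputs have size comparable to $H$ and $|k|\ll H$, all cutoffs equal one and $|\partial^\alpha\Gamma|\lesssim H^{-7-|\alpha|}$. Replace $k_4$ by $k_4-k$ and apply (4) to the symmetric odd function $\Gamma$. This gives
$$|\Gamma|\lesssim LH^{-8}+H^{-10}|k_{12}k_{13}k_{23}|\lesssim\Delta H^{-8}.$$

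*Case 2: $|k_3|\le|k_1|/10$.* Now $|k_{13}|\sim|k_{23}|\sim H$, so $|k_{12}|+|k_{34}|\lesssim\Delta$. Write
$$\Gamma=(g_1+g_2)b_{34}+\big\{g_1(b_{23}+b_{24})+g_2(b_{13}+b_{14})\big\}+g_3c_3+g_4c_4.$$
Suppose first that $H_3\lesssim\Delta$. The first term is acceptable by (10), and the last two by (11). The term in braces is $O(H^{-6}H_4^{-1})$, which also suffices.

Suppose next that $H_3\gg\Delta$, so $H_4\sim H_3$. The function
$$e(j,l)=b(j,l)+b(-j,l)=\frac{-10\,\phi(j)\phi(l)}{q(j,l)\,q(-j,l)}\tag{13}$$
is symmetric and even in each variable. Put $e=e(k_1,k_3)=O(H^{-4})$. By (5), (13) and the mean value theorem,
$$\begin{aligned}
b_{13}+b_{23},\ \ b_{14}+b_{24}&=e+O(\Delta H^{-4}H_3^{-1}),\\
b_{13}+b_{14},\ \ b_{23}+b_{24}&=e+O(\Delta H^{-3}H_3^{-2}).
\end{aligned}$$
Consequently
$$\Gamma=(g_1+g_2)(b_{34}+e)+(g_3+g_4)(b_{12}+e)+O(\Delta H^{-4}H_3^{-4}).$$
By (10), this is $O(\Delta/\Pi)$. ∎

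### Resonant terms

Let $A_2'$ be the restriction of $A_2$ to $k_1k_2\ne0$, and $A_3'$ the restriction of $A_3$ to $k_{12}k_{13}k_{23}\ne0$. Write $v=\sum v_ke^{ikx}$. By inclusion–exclusion, the omitted terms of $A_2^\circ+A_3^\circ$ have $k$th coefficient
$$-2ikv_k\Big(v_0+\sum_j\big(b(j,-j)+e(j,k)\big)|v_j|^2-c(k,k,-k)|v_k|^2\Big).$$
Here $v_0+\sum_jb(j,-j)|v_j|^2$ is the mean of $u$, which is zero. Thus
$$\mathcal Dw=i\theta(w)w+R,\qquad R=A_2'+A_3'+G,\qquad \theta_k(w)=\int\kappa(k,j)|\hat w(j)|^2\,dj.\tag{14}$$
The kernel $\kappa$ is real. By (5) and (13) it is $O(\lambda^{-1}\min([j],[k]))$, so for large $N$,
$$|\kappa(k,j)|\le\min(h(j),h(k)).\tag{15}$$

## 3. Space-time estimates

Define
$$\mu=\tau-p(k),\qquad d=[k]+|\tau|^{1/5}\sim[k]+|\mu|^{1/5},\qquad m=1+\frac{|\mu|}{Nd^4}.$$
Considering $|\mu|\le[k]^5$ and $|\mu|>[k]^5$ separately shows that $d\lesssim[k]m$. Our norms are
$$\|F\|_V=\|Nd^{-1}\tilde F\|_{L^2},\qquad \|w\|_X=\|h^\varepsilon\tilde w\|_{L^2_kL^1_\tau}+\|h^\varepsilon w\|_{L^2_{t,x}}+\|\mathcal Dw\|_V,$$
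$$\|F\|_Z=\sup_{\|z\|_X\le1}\iiint h(k)\frac{|\tilde F(\tau,k)|\,|\tilde z(\tau',k)|}{\langle\tau-\tau'\rangle}\,d\tau\,d\tau'\,dk.$$
The space $X$ is invariant under conjugation and embeds in $C_tH^\varepsilon$. Multiplication by a function in $C_c^\infty(\mathbb R_t)$ is bounded on $V$ and $X$, because $d(\tau+\tau',k)\lesssim\langle\tau'\rangle d(\tau,k)$.

We use the following case of the Bourgain–Demeter theorem [3, Theorem 1.1]. Suppose the Fourier transform of a function $F$ on $\mathbb R^2$ is supported in an $O(M^{-2})$ neighbourhood of a fixed compact smooth graph with nonzero curvature. Let $F_J$ be its Fourier projections to vertical strips of width $M^{-1}$. Then, for every $\delta>0$,
$$\|F\|_6\le C_\delta M^\delta\Big(\sum_J\|F_J\|_6^2\Big)^{1/2}.\tag{16}$$
This also holds for functions periodic in $x$, uniformly in the period. To see this, multiply by $\chi(x/r)$, where $\hat\chi\in C_c^\infty(0,1)$, and let $r\to\infty$.

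**Lemma 4.** *Let $w^\sharp$ have space-time Fourier transform $h^{\varepsilon/2}m|\tilde w|$. Then*
$$\|w^\sharp\|_{L^2_{t,x}}+\|w^\sharp\|_{L^\infty_tL^2_x}+\|w^\sharp\|_{L^6_{t,x}}\lessapprox\|w\|_X.$$

*Proof.* Let $f=Nd^{-1}|\mu\tilde w|$, so $\|f\|_2\le\|w\|_X$. We have $h^{\varepsilon/2}(m-1)|\tilde w|\le d^{-3+\varepsilon/2}f$. The function $d^{-3+\varepsilon/2}$ is uniformly bounded in $L^\infty$, $L^\infty_kL^2_\tau$ and $L^3$. Hölder and Hausdorff–Young give all three bounds for this part.

For the remaining part $h^{\varepsilon/2}|\tilde w|$, only the $L^6$ bound needs proof. On $\{|\mu|>\langle k\rangle^3\}$ it is $O(|\mu|^{-2/3+\varepsilon/6}f)$. The factor multiplying $f$ lies in $L^3$ of that region, so Hausdorff–Young applies again.

Let $F$ be the piece with $|\mu|\le\langle k\rangle^3$ and $M\le|k|<2M$, where $M\ge1$ is dyadic. In the variables $(k/M,\tau/M^5)$, its Fourier support lies within $O(M^{-2})$ of $\{(x,x^5):1\le|x|\le2\}$. Thus (16) applies with $J$ running over unit intervals in $k$. By Bernstein's inequality and interpolation,
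$$\|F_J\|_6\lesssim\|F_J\|_{L^6_tL^2_x}\lesssim\|F_J\|_2+\|\tilde F_J\|_{L^2_kL^1_\tau}.$$
Hence $\|F\|_6\lesssim_\delta M^\delta h(M)^{-\varepsilon/2}\|w\|_X$. Sum over $M$, taking $\delta<\varepsilon/2$. The same Bernstein bound handles $|k|<1$. ∎

By interpolation, $w^\sharp$ is also controlled in $L^4_{t,x}$, in $L^8_tL^4_x$, and in $L^{4r/3}_tL^r_x$ for $r=3,4,5$.

**Lemma 5.** *For inputs of $X$-norm at most one,*
$$\|A_2\|_V+\|A_2'\|_V\lessapprox N^3,\qquad \|A_3\|_V+\|A_3'\|_V+\|hK_3\|_V+\|hK_4\|_V\lessapprox N,\tag{17}$$
$$\|K_3\|_Z\lessapprox N,\qquad \|K_4\|_Z\lessapprox N^{-1},\qquad \|A_2'\|_Z+\|A_3'\|_Z\lessapprox N^3.\tag{18}$$
*Moreover,*
$$\|hB(w,F)\|_V\lessapprox N^{-3/2}\|w\|_X\|hF\|_V,\qquad \|B(w,F)\|_Z\lessapprox N^{-2}\|w\|_X\|hF\|_V.\tag{19}$$

*Proof.* In a $Z$ estimate, give the conjugate of the test function the index $0$, and put $\nu=\sum_{i=0}^n\tau_i$. In a $V$ estimate, let $(\tau_0,k_0)$ be minus the output frequency, so $\nu=0$. In both cases $\Omega=\nu-\sum_{i=0}^n\mu_i$ and $|\Omega|\lesssim H^5$.

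Considering $|\mu_i|\le H^5$ and $|\mu_i|>H^5$ separately gives
$$H^{-r}\min(|\mu_i|,H^5)\lesssim|\mu_i|\,d_i^{-r}\qquad(r=1,4).\tag{20}$$
Taking $r=4$, we obtain
$$\Delta\lesssim L\langle\nu\rangle^{1/5}\prod_{i=0}^nm_i,\qquad\text{and}\qquad\Delta\lesssim d_0\prod_{i=1}^nm_i\quad\text{if }\nu=0.\tag{21}$$
The inverse Fourier transforms of $\langle\nu\rangle^{-4/5}$ and $\langle\nu\rangle^{-1-\delta}$ lie in $L^4$ and $L^\infty$, respectively. So, for $\tilde f_i\ge0$, integrating over all $\tau_i$ and over $\sum k_i=0$ gives
$$\int\langle\nu\rangle^{-4/5}\prod\tilde f_i\lesssim\Big\|\prod f_i\Big\|_{L^{4/3}_tL^1_x},\qquad \int\langle\nu\rangle^{-1-\delta}\prod\tilde f_i\lesssim_\delta\Big\|\prod f_i\Big\|_{L^1_{t,x}}.\tag{22}$$

*Proof of (17).* Use Lemma 3 and the second bound in (21). Put the functions $w_i^\sharp$ in $L^4$ for the quadratic terms and in $L^6$ for the cubic terms. For $hK_4$ the weighted symbol is $O(L^{-1}\prod_{i\ge1}m_i)$. Use $\|[D]^{-1}f\|_2\lesssim\|f\|_1$ and put the four factors in $L^8_tL^4_x$.

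*Proof of (19).* Define $f$ by $\tilde f=[k]d^{-1}|\tilde F|$, so $\|f\|_2\sim\|hF\|_V$. We have $d_2\lesssim d_0+d_1+|\nu|^{1/5}$. By (7),
$$|B|\frac{d_2}{H_2}\lesssim L^{-2}\frac{d_2}H\lesssim L^{-2}\Big(\frac{d_0}H+m_1+\langle\nu\rangle^{1/5}\Big).$$
For the $V$ estimate the weighted symbol is therefore $O(L^{-2}m_1)$. Use $\|[k]^{-2}\|_{L^2_k}\lesssim N^{-3/2}$ and $w^\sharp\in L^\infty_tL^2_x$. For the $Z$ estimate the kernel is $O(N^{-2}m_0m_1\langle\nu\rangle^{-4/5})$. Use (22), with $f\in L^2$ and the other two factors in $L^8_tL^4_x$.

*Proof of (18).* We have $h|K_3|\lesssim N$ and $h|K_4|\lesssim N^{-1}\langle\nu\rangle^{1/5}\prod m_i$. The first bound in (22) proves both estimates. It also handles $A_2'$ and $A_3'$ where $H\lesssim N$.

Let $H\gg N$. Nonzero frequencies have size at least $N^{-2}$. By (3), $|\Omega|\gtrsim H^4N^{-2}$ on the support of $A_2'$, and $|\Omega|\gtrsim H^3N^{-4}$ on the support of $A_3'$. In both cases $h|A_n'|\lesssim N^3|\Omega|/H$. It remains to show
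$$\int\frac{|\Omega|}{H\langle\nu\rangle}\prod_{i=0}^n|\tilde w_i|\lessapprox1\qquad(n=2,3).$$

Where $|\nu|\ge|\Omega|/2$, integrate in each $\tau_i$ and use
$$\int_{\sum k_i=0}H^{-1}\prod_{i=0}^n|a_i(k_i)|\lesssim\prod_{i=0}^n\|a_i\|_2.\tag{23}$$
This follows from the Sobolev embedding $H^{1/4}\subset L^3\cap L^4$, which is uniform for $\lambda\ge1$.

Where $|\nu|<|\Omega|/2$, (20) gives $|\Omega|/H\lesssim\sum_i|\mu_i|/d_i$. At least two of $H_0,\dots,H_n$ are comparable to $H$. So, for each $i$ and each $0<\delta\le\varepsilon/10$,
$$\langle\nu\rangle^\delta\lesssim H^{5\delta}\lesssim N^{5\delta}\prod_{j\ne i}h(k_j)^{\varepsilon/2}.$$
Apply the second bound in (22), with the $i$th factor in $L^2$ and the others in $L^{2n}$. ∎

For any $w$ with $\|w\|_X\le1$, define $G(w)$ by solving the last equation in (6) by a Neumann series in the norm $\|hG\|_V$. This is possible by (19). Define $R(w)$ by (14). Lemma 5 gives
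$$\|hG(w)\|_V\lessapprox N\|w\|_X^3,\qquad \|G(w)-K_3(w)\|_Z\lessapprox N^{-1}\|w\|_X^4.\tag{24}$$
By multilinearity and the resolvent identity, it also gives
$$\|R(w)-R(w')\|_{V\cap Z}\lessapprox N^3(\|w\|_X+\|w'\|_X)\|w-w'\|_X.\tag{25}$$

These operations are local in time. Indeed, the defining convolutions converge absolutely, so a cutoff $\chi\in C_c^\infty(\mathbb R_t)$ can be moved onto any factor. In particular, $\chi G$ is the unique solution of $\chi G=\chi(K_3+K_4)-2B(w,\chi G)$. It therefore depends only on $w$ near the support of $\chi$.

## 4. Local theory

For a real sequence $\theta$ with $|\theta_k|\le h(k)$, let $S_\theta(t)$ be the multiplier $e^{it(p(k)+\theta_k)}$. Fix $\eta\in C_c^\infty(-2,2)$ equal to one on $[-1,1]$, and put
$$I_\theta F=\eta(t)\int_0^tS_\theta(t-t')F(t')\,dt'.$$
Let $P_K$ be the projection onto $|k|\ge K$, where $K\ge0$.

**Lemma 6.** *Uniformly in $\theta$ and $K$,*
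$$\|\eta S_\theta f\|_X\lesssim\|h^\varepsilon f\|_2,\qquad \|I_\theta F\|_X\lesssim\|h^\varepsilon F\|_{L^2_{t,x}},$$
$$\|h^{1-\varepsilon}\widetilde{I_\theta F}\|_{L^2_kL^1_\tau}\lesssim\|F\|_Z,\qquad \|P_KI_\theta F\|_X\lesssim h(K)^{2\varepsilon-1}\|F\|_Z+\|P_KF\|_V.$$

*Proof.* The first bound follows from $N|\theta_k|/d\le1$. The function $\eta(t)(e^{it\tau}-1)/\tau$ has $\mathcal FL^1_t$ norm $O(\langle\tau\rangle^{-1})$. Hence
$$\|\widetilde{I_\theta F}(\cdot,k)\|_{L^1_\tau\cap L^2_\tau}\lesssim J(k):=\int\frac{|\tilde F(\tau,k)|}{\langle\mu-\theta_k\rangle}\,d\tau,$$
where the $L^2$ bound uses compact support in time. The same holds with $\eta'$ in place of $\eta$.

Cauchy–Schwarz gives $\|h^\varepsilon J\|_2\lesssim\|h^\varepsilon F\|_2$. Testing the $Z$ norm with $\tilde z=h^{-\varepsilon}\alpha(k)\mathbf 1_{|\mu-\theta_k|\le1}$, for $\alpha\in L^2$, gives $\|h^{1-\varepsilon}J\|_2\lesssim\|F\|_Z$. The remaining part of the $X$ norm is estimated from
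$$\mathcal DI_\theta F=\eta F+i\theta I_\theta F+\eta'\int_0^tS_\theta(t-t')F(t')\,dt'.\qquad∎$$

Let $\mathcal U$ be the set of real mean-zero $y_0$ with $\|h^\varepsilon y_0\|_2\le\rho$, with the $H^\varepsilon$ topology.

**Proposition 7.** *For large $N$ there is a continuous map $\mathcal U\ni y_0\mapsto W\in X$ such that $\|W\|_X\lesssim\omega:=\|h^\varepsilon y_0\|_2$. If $y_0$ is smooth, the corresponding smooth solution satisfies $y=W+B(W,W)$ on $[-1,1]$. In that case, with $\theta=\theta(\Psi(y_0))$,*
$$\sup_{|t|\le1}\|\chi\,(y(t)-S_\theta(t)y_0)\|_2\lesssim\omega\,(1+\|\chi y_0\|_2)\tag{26}$$
*for every multiplier $0\le\chi(k)\le h(k)^{1-\varepsilon}$.*

*Proof.* **Contraction.** Put $f=\Psi(y_0)$ and $\theta=\theta(f)$. By (15), $|\theta_k|\le h(k)$. For $\|w\|_X\le1$ define
$$\Theta_k(w)(t)=2\eta(t)\operatorname{Re}\int\kappa(k,j)\int_0^t\overline{\hat w(t',j)}\,\widehat{R(w)}(t',j)\,dt'\,dj.$$
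The time integral is interpreted on the Fourier side, where its kernel is $O(\langle\tau-\tau'\rangle^{-1})$. By (15) and the definition of $Z$,
$$\sup_{t,k}|\Theta_k(w)(t)|\lesssim\|w\|_X\|R(w)\|_Z.$$
The corresponding bilinear bound holds for differences. Set
$$\mathcal T_fw=\eta S_\theta f+I_\theta\big(R(w)+i\Theta(w)w\big).$$
On the ball $\|w\|_X\le C\rho$, Lemma 6 and (25) show that $\mathcal T_f$ has Lipschitz constant $\lessapprox N^3\rho=N^{-\varepsilon}$. Choose $C$ large and then $N$ large. There is then a unique fixed point $W$ in the ball. It lies in the interior and satisfies $\|W\|_X\lesssim\omega$.

**Continuity.** The contraction is uniform in $f$, so it suffices to show that $f\mapsto\mathcal T_fw$ is continuous for fixed $w$. Let $f_n\to f$ in $H^\varepsilon$. Then $\theta_k(f_n)\to\theta_k(f)$ for each $k$. By dominated convergence and the formula for $\mathcal DI_\theta$, each spatial Fourier mode of $\mathcal T_{f_n}w$ converges in $X$. By Lemma 6, $\|P_K\mathcal T_{f_n}w\|_X\to0$ as $K\to\infty$, uniformly in $n$. This proves continuity.

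**Agreement with smooth solutions.** Suppose $w=\Psi(y)$ is defined on $[-1,1]$ and has an extension $\underline w$ in the ball. Since $\theta$ is real, (14) gives $\partial_t|\hat w|^2=2\operatorname{Re}(\overline{\hat w}\hat R)$. By locality,
$$\theta(w(t))=\theta(f)+\Theta(\underline w)(t)\qquad(|t|\le1).$$
Duhamel's formula shows that $\mathcal T_f\underline w$ is again an extension of $w$. Iterating gives $W=w$ on $[-1,1]$.

To obtain such an extension, consider the data $\alpha y_0$ for $0\le\alpha\le1$. The set of $\alpha$ for which $y^\alpha=W^\alpha+B(W^\alpha,W^\alpha)$ on $[-1,1]$ is closed and contains $0$. Let $\alpha_0$ belong to it. For $\alpha$ near $\alpha_0$, the function $w^\alpha=\Psi(y^\alpha)$ is defined on a slightly larger interval and is close to $w^{\alpha_0}$ in $C^\infty$. Take a cutoff $\eta_1$ supported in that interval and equal to one on $[-1,1]$. Then $W^{\alpha_0}+\eta_1(w^\alpha-w^{\alpha_0})$ extends $w^\alpha$ and lies in the ball. The set is therefore open, and so it contains $1$.

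**Proof of (26).** We have $\|R(W)\|_Z+\sup|\Theta(W)|\lesssim\omega$. Put $r(k)=\sup_t|\widehat{I_\theta R(W)}(t,k)|$. Lemma 6 gives $\|h^{1-\varepsilon}r\|_2\lesssim\omega$. Gronwall's inequality, applied to each mode of the fixed point equation, gives
$$|\hat W(t,k)-e^{it(p(k)+\theta_k)}\hat f(k)|\lesssim\omega|\hat f(k)|+r(k)\qquad(|t|\le1).$$
Multiply by $\chi$, take the $L^2$ norm, and use (8). ∎

## 5. The long-time bound

**Proposition 8.** *There is $c_0>0$ such that, for large $N$, every smooth real mean-zero solution with $\|h^\varepsilon y(0)\|_2\le c_0\rho$ satisfies $y(t)\in\mathcal U$ for $|t|\le N^{10+\varepsilon}$.*

*Proof.* Write $\Lambda_n(M)=\int_{k_1+\dots+k_n=0}M\prod\hat w(k_i)$, listing the arguments when they are not all $w$. In this proof $H=\max[k_i]$, $\Omega=\sum p(k_i)$ and $\nu=\sum\tau_i$, taken over these $n$ frequencies.

**The cubic correction.** Symmetrizing, write $2\langle h^{2\varepsilon}w,A_2\rangle=\Lambda_3(iM_3)$. The symbol $M_3$ is smooth, real, symmetric and odd, with
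$$|\partial^\alpha M_3|\lesssim N^{2-|\alpha|}H(H/N)^{2\varepsilon}.$$
It vanishes when all $|k_i|\le N$, because there it is a multiple of $k_1+k_2+k_3$. By symmetry and oddness it also vanishes when some $k_i=0$.

Put $\sigma=-M_3/\Omega$, where $\Omega=k_1k_2k_3\,q(k_1,k_2)$. On the support of $M_3$, the two largest frequencies are comparable to $H$. Dividing by the smallest one using Taylor's formula, we find that $\sigma$ is smooth and even, and
$$|\partial^\alpha\sigma|\lesssim N^{1-|\alpha|}H^{-3}(H/N)^{2\varepsilon}\le N^{-1-|\alpha|}H^{-1}.\tag{27}$$
Define
$$E=\|h^\varepsilon w\|_2^2+\Lambda_3(\sigma).$$
By (8) and (23), $E\sim\|h^\varepsilon y\|_2^2$ for $y\in\mathcal U$. By (6), the cubic terms in $E'$ cancel, and
$$E'=\Lambda_4(iM_4)+2\langle h^{2\varepsilon}w,G-K_3\rangle+3\Lambda_3(\sigma;w,w,A_3+G),\tag{28}$$
where $M_4$ is the symmetric symbol defined by
$$\Lambda_4(iM_4)=2\langle h^{2\varepsilon}w,A_3+K_3\rangle+3\Lambda_3(\sigma;w,w,A_2).$$

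**The quartic symbol.** The symbol $M_4$ is smooth and odd, and it vanishes when all $|k_i|\le N/2$. Estimating term by term with (5) and (27) gives
$$|\partial^\alpha M_4|\lesssim N^{-|\alpha|}(H/N)^{2\varepsilon}\frac{H^2}{\min_i[k_i]}.$$
In both cases of (4), it follows that
$$|M_4|\lesssim N^{-2}(H/N)^{2\varepsilon}|k_{12}k_{13}k_{23}|\lesssim N^{-3}\frac{|\Omega|}H.$$
By (20),
$$|M_4|\lesssim N^{-4}\Big(|\nu|+\sum_i\frac{N|\mu_i|}{d_i}\Big).\tag{29}$$

**The averaged energy.** Fix $0\le\zeta\in C_c^\infty(-1,1)$ with integral one. Put
$$\bar E(t)=\int\zeta(t')E(t+t')\,dt',\qquad\omega(t)=\|h^\varepsilon y(t)\|_2.$$
By Proposition 7, there is $C_1\geq 1$ such that $\omega(t')\le C_1\omega(t)$ whenever $\omega(t)\le\rho$ and $|t-t'|\le1$. Suppose $\omega(t)\le\rho/C_1$. Applying this inequality in both time directions gives $\bar E(t)\sim\omega(t)^2$.

Let $W$ be given by Proposition 7 with datum $y(t)$. Integrate (28) against $\zeta$, with $W$ in place of $w$. On the Fourier side this produces the rapidly decreasing factor $|\hat\zeta(\nu)|$. The three terms are bounded as follows.

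- For the first, use (29) and (22), with one factor in $L^2$ and three in $L^6$. It is $\lessapprox N^{-4}\|W\|_X^4$.
- The second is $\lesssim\|W\|_X\|G-K_3\|_Z\lessapprox N^{-1}\|W\|_X^5$, by (24).
- For the third, use $|\sigma|d_3/N\lesssim N^{-2}m_1m_2\langle\nu\rangle^{1/5}$, with two factors in $L^4$ and one in $L^2$. By (17) and (24), it is $\lessapprox N^{-2}\|W\|_X^2\|A_3+G\|_V\lessapprox N^{-1}\|W\|_X^5$.

Therefore
$$|\bar E'(t)|\lessapprox(N^{-4}\rho^2+N^{-1}\rho^3)\bar E(t)\lesssim N^{-10-2\varepsilon}\bar E(t).$$
For large $N$, this gives $|\bar E'|\le N^{-10-\varepsilon}\bar E$ as long as $\omega\le\rho/C_1$. If $c_0$ is small, Gronwall's inequality and continuity give $\omega(t)\lesssim\omega(0)$ and $\omega(t)<\rho/C_1$ for $|t|\le N^{10+\varepsilon}$. ∎

## 6. Proofs of the theorems

### Proof of Theorem 1

Put $a=s+2\in(0,1)$, and choose $0<\varepsilon<\min(a,1-a,1/4)$. Let $u_0^n$ be smooth real mean-zero data converging in $H^s$. By (2), we can fix a large $N$, with $N^\varepsilon\ge T$, such that $\|h^\varepsilon y^n(0)\|_2\le c_0\rho$ for all $n$. This choice depends on the data only through $\sup_n\|u_0^n\|_{H^s}$.

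Since $\lambda^5T\le N^{10+\varepsilon}$, Proposition 8 keeps $y^n(t)$ in the closed set $\mathcal U$ for $|t|\le\lambda^5T$. Finitely many applications of Proposition 7 show that $y^n$ converges in $C([-\lambda^5T,\lambda^5T];H^\varepsilon)$.

Apply (26) with $\chi=h(K)^{1-\varepsilon-a}h^a\mathbf 1_{|k|\ge K}$. This gives
$$\sup_{|t-t_0|\le1}\|P_Kh^ay^n(t)\|_2\lesssim\|P_Kh^ay^n(t_0)\|_2+h(K)^{a+\varepsilon-1}.$$
Iterate this over the same finite set of intervals. Taking $K=0$ gives a uniform $H^a$ bound. Letting $K\to\infty$ shows that the $H^a$ tails tend to zero uniformly in $n$ and $t$. Thus $y^n$ converges in $C_tH^a$.

Undoing the scaling, $u^n$ converges in $C([-T,T];H^s)$. The Galilean transformation removes the mean-zero assumption. The solution map therefore sends every $H^s$-Cauchy sequence of smooth real data to a convergent sequence, so it has a unique continuous extension. The $H^a$ bound shows that the extension is bounded on bounded sets. ∎

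### Proof of Theorem 2(a)

Now $a<1/2$. Choose $\varepsilon$ as above, and fix a large $N$ with $\lambda^{-5}\le T$. Consider
$$y_0=\alpha h(k)^{-a}\cos kx,\qquad1\le\alpha\le2,\qquad k\to\infty.$$
These data are bounded in $H^a$, and $\omega\to0$. By (26),
$$\|h^a(y(1)-S_\theta(1)y_0)\|_2\to0.$$
By (8) and (15), $\theta_{\pm k}(\Psi(y_0))=\theta_{\pm k}(y_0)+o(1)$. Since $2e(k,k)-c(k,k,-k)=b(k,k)$, we have
$$\theta_{\pm k}(y_0)=\mp\alpha^2\gamma_k,\qquad\gamma_k=\tfrac12k^5b(k,k)h(k)^{-2a}\sim k\,h(k)^{-2a}\to\infty.$$
Compare $\alpha^2=1$ with $\alpha^2=1+\pi/\gamma_k$. The $H^a$ distance between the data tends to zero. At time $1$ the phases differ by $\pi+o(1)$, so the $H^a$ distance between the solutions stays bounded below. Undoing the scaling proves the claim. ∎

### Proof of Theorem 2(b)

We work on $\mathbb T$, so that $\beta'=\beta$. Fix $2<r<\min(3,-s)$, put $A=n^r$, and take
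$$u(0)=2A\big(\cos nx+\cos(n+1)x\big).$$
Then $\|u(0)\|_{H^s}\to0$. Let $U_1$ be the linear solution, and let $U_2$ solve $\mathcal DU_2=-\partial_x(U_1^2)$ with zero data. By (3),
$$U_2=A^2\sum_{j,l\in\{\pm n,\pm(n+1)\}}\frac{e^{it(p(j)+p(l))}-e^{itp(j+l)}}{jl\,q(j,l)}\,e^{i(j+l)x}.$$
All its coefficients are $O(A^2n^{-4})$. At the time
$$t_n=\frac{\pi}{|p(n+1)-p(n)-p(1)|}\sim n^{-4},$$
its coefficient at frequency $1$ has size comparable to $A^2n^{-4}$.

The error $z=u-U_1-U_2$ satisfies
$$\mathcal Dz=-\partial_x\big(z^2+2(U_1+U_2)z+2U_1U_2+U_2^2\big).$$
The $L^2$ energy estimate gives $\frac d{dt}\|z\|_2\lesssim nA\|z\|_2+A^3n^{-3}$. Since $nAt_n\to0$,
$$\|z(t_n)\|_2\lesssim A^3n^{-7}=o(A^2n^{-4}).$$
Hence $|\hat u(t_n,1)|\sim n^{2r-4}\to\infty$. ∎
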